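\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\delbar}{\bar\partial}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fM}{\mathfrak{M}}

\title{An Elementary Construction of Rel--$C^\infty$ Structures\\ on Gromov--Witten Moduli Spaces}
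\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Swaminathan's theorem that the regular solutions of a perturbed Cauchy--Riemann equation on a family of nodal curves form a relative smooth manifold which represents the natural moduli functor. The proof applies the ordinary inverse function theorem on each curve of the family, with constants independent of the curve. It uses no polyfolds, pregluing, weighted spaces or exponential decay estimates.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Main Result}

Let $(X,J)$ be an almost complex manifold. The regular $J$-holomorphic maps from a fixed compact curve to $X$ form a smooth manifold, by the inverse function theorem in a Sobolev space. If the curve moves in a family $\pi:\cC\to\cS$ and acquires nodes, the Sobolev spaces of the fibres no longer form a smooth Banach bundle in any natural way. Swaminathan \cite{Swa} showed that the moduli space nevertheless has a canonical smooth structure \emph{relative to $\cS$}. The purpose of this article is to give a simpler proof of his theorem.

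\begin{theorem}[Swaminathan; see Theorem \ref{rep}]\label{rep-intro}
For a proper flat analytic family of prestable curves over a complex manifold $\cS$, the regular $J$-holomorphic maps from the fibres to $X$ in a given homology class form a separated rel--$C^\infty$ manifold over $\cS$. It represents the functor of rel--$C^\infty$ families of such maps, and its formation commutes with holomorphic base change. The same holds when the Cauchy--Riemann equation is perturbed by a finite dimensional space of inhomogeneous terms.
\end{theorem}

The proof in \cite{Swa} first reduces to an explicit versal family. It then uses the sc-Fredholm property of the Cauchy--Riemann section \cite{HWZ-GW} and the polyfold implicit function theorem \cite{HWZ-IFT} to produce solutions, and the exponential decay estimates of \cite[Appendix B]{Par16} to show that no nearby solution is missed. This argument is reviewed in \cite[Appendix B]{HS}, and its strategy is adapted to bordered curves in \cite{HH}. It is remarked in \cite{Swa} that a careful version of classical gluing could replace the polyfold input, and a fibrewise $C^1$ structure is obtained from classical gluing in \cite{AMS}. Differentiability relative to the space of domains appears already in \cite{Sie}. The works \cite{FOOO} and \cite{Parker} also control derivatives in the gluing parameters, which Theorem \ref{rep-intro} does not require. For smooth domains, derived versions of representability are treated in \cite{Par24} and \cite{Ste}.

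Our starting point is that a continuous function is relatively smooth as soon as its fibrewise derivatives are \emph{bounded} (Lemma \ref{bounded}). There is thus no need to identify the Sobolev spaces of different fibres. It is enough to run the proof for a fixed curve with uniform constants, and to check that the resulting solutions are continuous. Two observations make this short.
\begin{enumerate}[(1)]
\item Locally over $\cS$, all the curves lie in one complex manifold. For the induced metrics, the $L^4$ estimate for $\delbar$ has a constant independent of the curve. This reduces to the conic $zw=t$, on which a function can be written as $f^+(z)+f^-(w)$.
\item A solution on one fibre extends smoothly to the ambient manifold, and the extension restricts to an approximate solution on each nearby fibre. At the centre of a chart, this replaces pregluing. At the other points of the chart, it proves continuity in the base.
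\end{enumerate}

\begin{remark}[Sources of the Ideas]
The closest analytic precedent is Sikorav's construction of topological gluing charts \cite[\S3]{Sik}. He gives the neck the metric induced from $\bC^2$ (as does Shevchishin \cite{She}), and solves $\delbar$ on it by applying the Cauchy transform to each half. He deduces that $C^0$-small solutions are $W^{1,p}$-small, and he notes that the derivatives of the nonlinear operator are uniformly bounded. Lemmas \ref{conic}, \ref{F-props}(a) and \ref{small} are versions of these arguments. We do not need his pregluing, his construction of right inverses, or their continuity in the gluing parameter.

Taking point evaluations as coordinates comes from \cite[\S B.7]{Par16}, and using them to verify the universal property comes from \cite{Swa}, as do all the definitions in \S\ref{rel} and \S\ref{mod-problem}. Proving uniform invertibility by contradiction is a familiar device from Floer theory. Lemma \ref{bounded} is classical interpolation, a form of which is applied to derivatives along the curve in \cite[\S6]{Swa}. Our contribution is to combine these ideas with observation (2) into a direct proof of the full theorem. No result of the papers mentioned so far is used in that proof.
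\end{remark}

\subsection{Guide to the Article}

We recall relative smooth manifolds in \S\ref{rel}, and state the theorem precisely in \S\ref{mod-problem}. The proof occupies \S\ref{construction}. It relies on three standard facts about families of nodal curves, stated in \S\ref{prep}, and on four textbook results of analysis, stated in Appendix \ref{standard}. None of the latter involves a varying curve.

\section{Relative Smooth Manifolds}\label{rel}

\subsection{Basic Definitions}

\begin{definition}[Rel--$C^\infty$ Functions]
Let $T$ be a topological space. A function $f(\tau,\kappa)$ on an open subset of $T\times\bR^k$, with values in $\bR^l$, is \textbf{rel--$C^\infty$} if all the derivatives $\partial_\kappa^\alpha f$, for $|\alpha|\ge0$, exist and are jointly continuous in $(\tau,\kappa)$.
\end{definition}

\begin{definition}[Rel--$C^\infty$ Manifolds and Morphisms]
A \textbf{rel--$C^\infty$ manifold} $Y/T$ of relative dimension $k$ is a continuous map $Y\to T$ with a maximal atlas of the following kind. The charts are homeomorphisms over $T$ from open subsets of $Y$ to open subsets of $T\times\bR^k$, and the $\bR^k$-components of the transition maps are rel--$C^\infty$. It is \textbf{separated} if the diagonal is closed in $Y\times_TY$. A \textbf{morphism} $Y/T\to Y'/T'$ is a pair of continuous maps $Y\to Y'$ and $T\to T'$, commuting with the projections, whose Euclidean components in charts are rel--$C^\infty$.
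\end{definition}

A smooth manifold is regarded as a rel--$C^\infty$ manifold over a point. For a continuous map $T'\to T$, pulling back charts makes $(Y\times_TT')/T'$ a rel--$C^\infty$ manifold, the \textbf{base change} of $Y/T$.

\subsection{A Criterion for Relative Smoothness}

\begin{lemma}[Bounded Derivatives Suffice]\label{bounded}
Let $K\subset\bR^k$ be open, and let $f:T\times K\to\bR^l$ be continuous. If $f$ is smooth in $\kappa\in K$ and each $\partial_\kappa^\alpha f$ is bounded on $T\times K$, then $f$ is rel--$C^\infty$.
\end{lemma}

\begin{proof}
For $\kappa$ in a compact subset of $K$ and small $h\neq0$, Taylor's theorem gives
\begin{align}
\left|\partial_{\kappa_i}f(\tau,\kappa)-\frac{f(\tau,\kappa+h\mathbf e_i)-f(\tau,\kappa)}{h}\right|\le|h|\sup|\partial_{\kappa_i}^2f|.
\end{align}
So $\partial_{\kappa_i}f$ is a locally uniform limit of continuous functions, and is continuous. It therefore satisfies the hypotheses of the lemma, and we conclude by induction.
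\end{proof}

\section{Moduli Problem}\label{mod-problem}

\subsection{The Moduli Functor}

Let $\pi:\cC\to\cS$ be a proper flat analytic family, over a complex manifold, of prestable (that is, connected, projective and at worst nodal) curves $C_s$ of arithmetic genus $g$. The family may carry marked points, but they play no role. Write $\cC^\circ\subset\cC$ for the complement of the nodes of the fibres. A map or section on $C_s$ is called smooth, or of class $W^{1,4}$, if it is continuous and its pullback to the normalization $\tilde C_s$ has that property. Differential forms on $C_s$ are understood to live on $\tilde C_s$.

Let $(X,J)$ be a smooth almost complex manifold of dimension $2n$, and let $\beta\in H_2(X,\bZ)$. Fix a finite dimensional real vector space $E$ and a linear map
\begin{align}
P:E\to C^\infty(\cC^\circ\times X,\Omega^{0,1}_{\cC^\circ/\cS}\boxtimes_\bC T_X)
\end{align}
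such that the support of each $P(e)$ is proper over $\cS$.

\begin{definition}[Solutions]
A \textbf{solution} is a triple $(s,u,e)$, where $s\in\cS$, $e\in E$ and $u:C_s\to X$ is a smooth map with $u_*[C_s]=\beta$ and
\begin{align}\label{pde}
\delbar_Ju+P(e)(\cdot\,,u(\cdot))=0.
\end{align}
It is \textbf{regular} if the linearization $\Omega^0(C_s,u^*T_X)\oplus E\to\Omega^{0,1}(\tilde C_s,u^*T_X)$ of \eqref{pde} in $(u,e)$ is surjective. Let $\cZ$ be the set of solutions, $\cM\subset\cZ$ the set of regular solutions, and $\rho:\cZ\to\cS$ the projection.
\end{definition}

\begin{definition}[Moduli Functor $\fM$]
Let $q:Y\to T$ be a rel--$C^\infty$ manifold. A \textbf{family} $(\varphi,F,v)$ over $Y/T$ consists of a continuous map $\varphi:T\to\cS$ and morphisms
\begin{align}
F:\cC_Y/\cC_T\to X,\qquad v:Y/T\to E,
\end{align}
where $\cC_T=\cC\times_\cS T$ and $\cC_Y=\cC_T\times_TY$, such that
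\begin{align}
\gamma(y):=(\varphi(q(y)),F(\cdot\,,y),v(y))
\end{align}
lies in $\cM$ for all $y\in Y$. We call $\gamma:Y\to\cM$ the \textbf{classifying map}. Families pull back along morphisms, so the sets $\fM(Y/T)$ of families form a contravariant functor $\fM=\fM^{\mathrm{reg}}_{J,P}(\pi,X)_\beta$.
\end{definition}

The following statement contains \cite[Theorems 1.1 and 3.5]{Swa}.

\begin{theorem}\label{rep}
The map $\rho:\cM\to\cS$ has the structure of a separated rel--$C^\infty$ manifold, of relative dimension
\begin{align}
N:=2n(1-g)+2\langle c_1(T_X),\beta\rangle+\dim E,
\end{align}
which represents $\fM$. If $\pi$ and $P$ are pulled back along a holomorphic map $\cS'\to\cS$, the resulting functor is represented by the base change $(\cM\times_\cS\cS')/\cS'$.
\end{theorem}

\subsection{Topology of the Moduli Space}

\begin{definition}[$C^0$ Topology]
We topologize $\cZ$, and hence $\cM$, by taking as a basis the sets
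\begin{align}
\{(s,u,e)\in\cZ\;|\;\operatorname{graph}(u)\subset O,\ e\in O'\},
\end{align}
where $O\subset\cC\times X$ and $O'\subset E$ are open.
\end{definition}

\begin{lemma}\label{top}
\begin{enumerate}[\normalfont(a)]
\item The projections $\cZ\to\cS$ and $\cZ\to E$ are continuous. If $x:U\to\cC$ is a local section of $\pi$, then $(s,u,e)\mapsto u(x(s))$ is continuous on $\rho^{-1}(U)$. The space $\cZ$ is Hausdorff.
\item The classifying map of any family is continuous.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For the projections, take $O=\pi^{-1}(U)\times X$. For the condition that $u(x(s))$ lie in an open set $X'\subset X$, remove from this $O$ the relatively closed set $x(U)\times(X\setminus X')$. Local sections pass through all smooth points of the fibres, so these continuous maps separate the points of $\cZ$.

(b) The set of $y\in Y$ for which the graph of $F(\cdot\,,y)$ is not contained in $O$ is the image of a closed subset of $\cC_Y$. It is closed, because the proper map $\pi$ is universally closed. The map $v$ is continuous by definition.
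\end{proof}

\section{Construction of $\fM$}\label{construction}

Fix $(s_0,u_0,e_0)\in\cM$. We construct a chart around this point in \S\ref{prep}--\S\ref{chart}, and deduce Theorem \ref{rep} in \S\ref{finish}.

\subsection{Preparations}\label{prep}

We use the following standard facts; see \cite[Chapter X]{ACG} for families of nodal curves.
\begin{enumerate}
\item[(F1)] Over a neighborhood $\cS_0$ of $s_0$, the family embeds as a closed analytic subspace of $M:=\bP^\nu\times\cS_0$ for some $\nu$. (Local sections through smooth points of all components of $C_{s_0}$ give a divisor which is relatively ample near $s_0$.)
\item[(F2)] Each point of $\cC$ has a neighborhood which is isomorphic over $\cS$ to an open subset of $\{(z,w,s)\;|\;zw=t(s)\}$, for some local holomorphic function $t$ on $\cS$. (Near a point of $\cC^\circ$ the family is a product, and we may take $t=0$ and $z\neq0$.)
\item[(F3)] If $U\subset\cS$ is open and connected, then $[C_s]\in H_2(\pi^{-1}(U),\bZ)$ is independent of $s\in U$.
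\end{enumerate}

Let $U$ be a connected open neighborhood of $s_0$ with compact closure in $\cS_0$. We will shrink $U$ finitely many times. \emph{All constants below are independent of $s\in U$}, and the value of $c$ may change from line to line.

Fix a Hermitian metric on $M$. On $C_s\subset M$, let $\|\cdot\|_4$ be the $L^4$ norm for the induced metric, and let
\begin{align}
[\xi]:=\sup_{x\neq y}\frac{|\xi(x)-\xi(y)|}{\dist(x,y)^{1/2}}
\end{align}
be the H\"older seminorm for the \emph{ambient} distance. We use the same notation on $\bC$, and on the conics
\begin{align}
Q_t:=\{zw=t\}\subset\bC^2,\qquad t\in\bC.
\end{align}
The isomorphism in (F2) and its inverse extend locally to holomorphic maps between the ambient manifolds. On a small enough neighborhood it therefore distorts ambient distances, and lengths of vectors tangent to the fibres, by bounded factors. We call such a neighborhood a \textbf{model neighborhood}.

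Up to a null set, $Q_t$ is the union of $Q_t^+=Q_t\cap\{|z|>|w|\}$ and $Q_t^-=Q_t\cap\{|w|>|z|\}$. On $Q_t\cap\{z\ne0\}$, the function $z$ is a coordinate and the metric is $\mu|dz|^2$, where
\begin{align}\label{mu}
\mu=1+|w/z|^2,\qquad\text{so that }\mu\ge1\text{ everywhere and }\mu\le2\text{ on }Q_t^+.
\end{align}

\begin{lemma}[Passing to Nearby Fibres]\label{nearby}
\begin{enumerate}[\normalfont(a)]
\item Let $h$ be a bounded continuous function on the part of $\cC^\circ$ over an open subset of $\cS_0$. Then $s\mapsto\int_{C_s}h$ is continuous. In particular, the area of $C_s$ is bounded for $s\in U$.
\item A smooth map $C_s\to X$ extends smoothly to a neighborhood of $C_s$ in $M$. So does a smooth section over $C_s$ of a vector bundle defined near $C_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By a partition of unity, we may assume that $h$ vanishes outside a compact subset of a model neighborhood. After absorbing the ratio of the two area forms into $h$, the contribution of $Q^+_{t(s)}$ is the integral of $\mu\cdot h(z,t(s)/z,s)$ over the plane region $|z|^2>|t(s)|$. This is continuous in $s$, by \eqref{mu} and dominated convergence. The other half is symmetric.

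(b) A smooth function $f$ on $C_s$ extends near any smooth point. Near a node, extend $z$ and $w$ to functions on $M$ and take $f(z,0)+f(0,w)-f(0,0)$. A partition of unity then gives the claim for functions and for sections. For maps, embed $X$ in a Euclidean space, extend, and retract a tubular neighborhood onto $X$.
\end{proof}

\subsection{A Uniform Elliptic Estimate}

\begin{lemma}[Conics]\label{conic}
There is a constant $c$ such that, for all $t\in\bC$ and all compactly supported $\xi\in W^{1,4}(Q_t,\bC)$,
\begin{align}
\|d\xi\|_4+[\xi]\le c\|\delbar\xi\|_4.
\end{align}
\end{lemma}

\begin{proof}
In the coordinate $z$, the density $|\theta|^4\,d\mathrm{area}$ of a $1$-form $\theta$ on $Q_t$ is $\mu^{-1}$ times the Euclidean one. Regard $\delbar\xi|_{Q_t^+}$ as a form on the $z$-plane, extended by zero, and let $f^+$ be its Cauchy transform. Since $\mu\le2$ on $Q_t^+$, Proposition \ref{cauchy} gives
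\begin{align}\label{half}
\|df^+\|_4+[f^+]\le c\|\delbar\xi\|_4,
\end{align}
with the left side measured on $\bC$. Pulling back by $z:Q_t\to\bC$ increases neither term on the left, since $\mu\ge1$ and $z$ is $1$-Lipschitz. (If $t=0$, the pullback is constant on the $w$-axis.) Define $f^-$ on the $w$-plane in the same way from $Q_t^-$. Then
\begin{align}
\xi-f^+(z)-f^-(w)
\end{align}
is a bounded holomorphic function on $Q_t$, which is either $\bC^*$ or two intersecting lines. It is therefore constant, and the estimate follows from \eqref{half}.
\end{proof}

\begin{proposition}[Uniform Estimate]\label{uniform}
For all $s\in U$ and $\xi\in W^{1,4}(C_s,\bC)$,
\begin{align}
\|d\xi\|_4+[\xi]\le c\left(\|\delbar\xi\|_4+\sup|\xi|\right).
\end{align}
\end{proposition}

\begin{proof}
Choose finitely many smooth functions $\chi_i$ on $M$ with sum $1$ on $\pi^{-1}(\overline U)$, such that $\chi_i|_\cC$ has compact support in a model neighborhood $O_i$. Since the areas are bounded,
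\begin{align}
\|\delbar(\chi_i\xi)\|_4\le c\left(\|\delbar\xi\|_4+\sup|\xi|\right).
\end{align}
Lemma \ref{conic} now bounds $\|d(\chi_i\xi)\|_4$, and also the H\"older quotients of $\chi_i\xi$ for pairs of points in $O_i$. The remaining quotients are at most $c\sup|\xi|$, because the support of $\chi_i|_\cC$ has positive distance from $\pi^{-1}(\overline U)\setminus O_i$. Summing over $i$ gives the result.
\end{proof}

\subsection{Functional Analytic Setup and Inverse Function Theorem}

By Lemma \ref{nearby}(b), $u_0$ extends to a smooth map $\bar u$ from a neighborhood of $C_{s_0}$ in $M$ to $X$. Shrink $U$ so that this neighborhood contains $\pi^{-1}(\overline U)$, and put $V:=\bar u^*T_X$.

Embed $(T_X,J)$ as a complex subbundle of $X\times\bC^\ell$, with orthogonal projection $\Pi$. This gives $T_X$ a metric and a complex linear connection $\nabla=\Pi\circ d$, and turns sections of $V$ into $\bC^\ell$-valued functions. Choose $r_0>0$ such that the injectivity radius of $X$ exceeds $2r_0$ on the compact set $\bar u(\pi^{-1}(\overline U))$. For a tangent vector $\xi$ at $p$, let $\Gamma_\xi$ denote $\nabla$-parallel transport from $\exp_p\xi$ back to $p$ along the geodesic.

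Fix an inner product on $E$, and consider the Banach spaces
\begin{align}
W_s:=W^{1,4}(C_s,V)\oplus E,\qquad W_s':=L^4(\tilde C_s,\Omega^{0,1}\otimes_\bC V).
\end{align}
For $\zeta=(\xi,\epsilon)\in W_s$, we set
\begin{align}
|\zeta|_0:=\max\{\sup|\xi|,|\epsilon|\},\qquad\|\zeta\|:=|\zeta|_0+\|\nabla\xi\|_4,
\end{align}
and we use $\|\cdot\|$ as the norm of $W_s$. Since $d\xi-\nabla\xi=d(\Pi\circ\bar u)\,\xi$ is pointwise bounded by $c|\xi|$, Proposition \ref{uniform} gives
\begin{align}\label{main-est}
\|\zeta\|+[\xi]\le c\left(\|\nabla^{0,1}\xi\|_4+|\zeta|_0\right).
\end{align}

For $|\zeta|_0<r_0$, put $u=\exp_{\bar u}\xi$ and $e=e_0+\epsilon$, and define
\begin{align}
\cF_s(\zeta):=\Gamma_\xi\left(\delbar_Ju+P(e)(\cdot\,,u(\cdot))\right)\in W_s'.
\end{align}
The chain rule gives $\Gamma_\xi\,du=A(\xi)\nabla\xi+A'(\xi)d\bar u$, where $A$ and $A'$ are smooth endomorphism-valued functions near the zero section of $T_X$, and $A(0)=1$. As $\Gamma_\xi$ is complex linear, we get
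\begin{align}\label{shape}
\cF_s(\zeta)&=(A(\xi)\nabla\xi)^{0,1}+R(\zeta),\\
R(\zeta)&:=(A'(\xi)\,d\bar u|_{C_s})^{0,1}+\Gamma_\xi P(e_0+\epsilon)(\cdot\,,\exp_{\bar u}\xi).
\end{align}
The values of $A(\xi)$ and $R(\zeta)$ at $x\in\cC^\circ$ are smooth functions of $(x,\xi(x),\epsilon)$. These functions, and each of their derivatives in $(\xi(x),\epsilon)$, are bounded uniformly in $x\in\cC^\circ\cap\pi^{-1}(U)$. Indeed, $\bar u$ is smooth on the ambient manifold, and over $\overline U$ the support of $P$ is a compact subset of $\cC^\circ\times X$.

\begin{lemma}[Properties of $\cF_s$]\label{F-props}
\begin{enumerate}[\normalfont(a)]
\item The map $\cF_s$ is smooth. For each $k$, the derivative $D^k\cF_s$ is bounded on the ball $\|\zeta\|<r_0$, uniformly in $s\in U$.
\item Let $\bar\xi$ be a smooth section of $V$ on a neighborhood of $C_{s_1}$ in $M$, where $s_1\in U$. Put $\bar\zeta_s=(\bar\xi|_{C_s},\epsilon)$ for a fixed $\epsilon\in E$, and assume $|\bar\zeta_{s_1}|_0<r_0$. Then $\|\bar\zeta_s\|$ and $\|\cF_s(\bar\zeta_s)\|_4$ are continuous in $s$ near $s_1$. In particular,
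\begin{align}\label{approx}
\|\cF_s(0)\|_4\to0\quad\text{as }s\to s_0.
\end{align}
\item The map $\zeta\mapsto(s,u,e)$ identifies the zeros of $\cF_s$ with the solutions over $s$ for which $\sup\dist(u,\bar u)<r_0$ and $|e-e_0|<r_0$. Such a solution is regular if and only if $D\cF_s(\zeta)$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By the pointwise bounds and Taylor's theorem, $\zeta\mapsto A(\xi)$ and $\zeta\mapsto R(\zeta)$ are smooth maps into $L^\infty$, with uniformly bounded derivatives. The product $L^\infty\times L^4\to L^4$ is uniformly bounded, and so is the inclusion $L^\infty\subset L^4$, since the areas are. Now use \eqref{shape}.

(b) The term $\sup_{C_s}|\bar\xi|$ is continuous because $\pi$ is proper and open. The fourth powers of the two $L^4$ norms are integrals of the kind considered in Lemma \ref{nearby}(a). For \eqref{approx}, note that $\cF_{s_0}(0)=0$.

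(c) At a zero of $\cF_s$, the map $u$ is smooth by Proposition \ref{regularity}. It is homotopic to $\bar u|_{C_s}$, so it has class $\beta$ by (F3). The inverse correspondence is $\xi=\exp_{\bar u}^{-1}u$. At a zero, $D\cF_s(\zeta)$ differs from the linearization of \eqref{pde} only by the bundle isomorphisms $\Gamma_\xi$ and $d(\exp_{\bar u})_\xi$, so the last claim also follows from Proposition \ref{regularity}.
\end{proof}

Let $D_s:=D\cF_s(0)$. By \eqref{shape},
\begin{align}\label{linear}
D_s\zeta=\nabla^{0,1}\xi+DR(0)\zeta=\delbar\xi+b\zeta
\end{align}
as $\bC^\ell$-valued forms, where $b$ is a bounded continuous bundle map over $\cC^\circ\cap\pi^{-1}(U)$. By Proposition \ref{RR} and (F3), $D_s$ is Fredholm of index $N$. Since $D_{s_0}$ is surjective, its kernel has dimension $N$.

Consider the linear functionals on $W_{s_0}$ given by the orthonormal coordinates of $\epsilon$, and by the real coordinates of $\xi(x)\in\bC^\ell$ at smooth points $x\in C_{s_0}$. Their only common zero is $0$, so some $N$ of them restrict to a basis of $(\ker D_{s_0})^*$. After shrinking $U$, extend the finitely many points involved to holomorphic sections $x_i:U\to\cC^\circ$. Evaluating the same coordinates at the points $x_i(s)$ defines linear maps
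\begin{align}
L_s:W_s\to\bR^N,\qquad\text{with}\quad|L_s\zeta|\le|\zeta|_0\quad\text{and}\quad\ker D_{s_0}\cap\ker L_{s_0}=0.
\end{align}
Here $\bR^N$ has the maximum norm. We give $W_s'\oplus\bR^N$ the sum of the two norms.

\begin{lemma}[Uniform Invertibility]\label{invert}
After shrinking $U$, the operators $(D_s,L_s):W_s\to W_s'\oplus\bR^N$ are invertible, and the norms of their inverses are bounded by a constant $a$.
\end{lemma}

\begin{proof}
These operators have index zero, so it suffices to bound them uniformly from below for $s$ near $s_0$. If this is impossible, there are $s_j\to s_0$ and $\zeta_j=(\xi_j,\epsilon_j)\in W_{s_j}$ with
\begin{align}
\|\zeta_j\|=1,\qquad\|D_{s_j}\zeta_j\|_4+|L_{s_j}\zeta_j|\to0.
\end{align}
By \eqref{main-est}, $[\xi_j]\le c$. Extend each real component $f$ of $\xi_j$ to the compact space $\pi^{-1}(\overline U)$ by McShane's formula $x\mapsto\min_{y\in C_{s_j}}(f(y)+c\dist(x,y)^{1/2})$. The extensions are uniformly bounded and equicontinuous. After passing to a subsequence, they converge uniformly to a continuous function $\xi$, and $\epsilon_j\to\epsilon$. Put $\zeta:=(\xi|_{C_{s_0}},\epsilon)$.

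Near a smooth point of $C_{s_0}$, the family is a product with fibre a disc, and we can pass to the limit in \eqref{linear} as distributions on this disc. Thus $\xi|_{C_{s_0}}$ is a continuous section of $V$ which satisfies $\delbar\xi=-b\zeta$ away from the nodes. The right side is bounded, so $\zeta\in W_{s_0}$ by the last part of Proposition \ref{cauchy}. We have $D_{s_0}\zeta=0$ and $L_{s_0}\zeta=\lim L_{s_j}\zeta_j=0$, and hence $\zeta=0$.

By uniform convergence and the properness of $\pi$, it follows that $|\zeta_j|_0\to0$. Then $\|\nabla^{0,1}\xi_j\|_4\to0$ by \eqref{linear}, and $\|\zeta_j\|\to0$ by \eqref{main-est}. This is a contradiction.
\end{proof}

By Lemmas \ref{F-props}(a) and \ref{invert}, the inverse function theorem (Proposition \ref{ift}) applies to the maps
\begin{align}
G_s:=(\cF_s,L_s)
\end{align}
with constants independent of $s$. We obtain $r\in(0,r_0)$ such that each $G_s$ maps the ball $\|\zeta\|<r$ diffeomorphically onto an open set containing the ball of radius $r/(2a)$ about $G_s(0)$. Each derivative of the inverse $G_s^{-1}$ is bounded uniformly in $s$, and
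\begin{align}\label{lip}
\|\zeta-\zeta'\|\le2a\,\|G_s(\zeta)-G_s(\zeta')\|\qquad\text{whenever }\|\zeta\|,\|\zeta'\|<r.
\end{align}
Put $\sigma:=r/(4a)$ and $K:=\{\kappa\in\bR^N\;|\;|\kappa|<\sigma\}$. Using \eqref{approx}, shrink $U$ so that $\|G_s(0)\|<\sigma$. We can then define
\begin{align}
\zeta_{s,\kappa}=(\xi_{s,\kappa},\epsilon_{s,\kappa}):=G_s^{-1}(0,\kappa),\qquad(s,\kappa)\in U\times K.
\end{align}
Since $DG_s(\zeta_{s,\kappa})$ is invertible, $D\cF_s(\zeta_{s,\kappa})$ is surjective. Lemma \ref{F-props}(c) therefore gives a map
\begin{align}
\Phi:U\times K\to\cM,\qquad\Phi(s,\kappa):=(s,\exp_{\bar u}\xi_{s,\kappa},e_0+\epsilon_{s,\kappa}).
\end{align}

\subsection{Proof that $\Phi$ Gives a Chart}\label{chart}

\begin{proposition}[Local Universal Family]\label{family}
The map $\Phi$ is the classifying map of a family over $(U\times K)/\cS$. In particular, it is continuous.
\end{proposition}

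\begin{proof}
It suffices to show that the function
\begin{align}
f:\pi^{-1}(U)\times K\to\bC^\ell\oplus E,\qquad f(x,\kappa):=(\xi_{\pi(x),\kappa}(x),\epsilon_{\pi(x),\kappa})
\end{align}
is rel--$C^\infty$ over $\pi^{-1}(U)$. Indeed, $F$ is then obtained by composing the first component with the exponential map, and $v-e_0$ by restricting the second component to local sections of $\pi$.

Evaluation at a point is a linear map on $W_s$ of uniformly bounded norm. By the bounds on $G_s^{-1}$, the function $f$ is therefore smooth in $\kappa$, and each $\partial_\kappa^\alpha f$ is bounded. By Lemma \ref{bounded}, it remains to prove that $f$ is continuous.

Fix $(s_1,\kappa_1)\in U\times K$. The section $\xi_{s_1,\kappa_1}$ is smooth by Lemma \ref{F-props}(c), so it has a smooth extension $\bar\xi$ to a neighborhood of $C_{s_1}$ in $M$. Put $\bar\zeta_s:=(\bar\xi|_{C_s},\epsilon_{s_1,\kappa_1})$. By Lemma \ref{F-props}(b), we have $\|\bar\zeta_s\|<r$ for $s$ near $s_1$, and $\|\cF_s(\bar\zeta_s)\|_4\to0$ as $s\to s_1$. Also $L_s\bar\zeta_s\to\kappa_1$. So \eqref{lip} gives
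\begin{align}
|\zeta_{s,\kappa}-\bar\zeta_s|_0\le2a\left(\|\cF_s(\bar\zeta_s)\|_4+|L_s\bar\zeta_s-\kappa|\right)\to0\quad\text{as }(s,\kappa)\to(s_1,\kappa_1).
\end{align}
Since $\bar\xi$ is continuous, $f$ is continuous at every point of $C_{s_1}\times\{\kappa_1\}$, including the nodes. The continuity of $\Phi$ follows from Lemma \ref{top}(b).
\end{proof}

\begin{lemma}[All Nearby Solutions Occur]\label{small}
After shrinking $U$, there is $\delta\in(0,r_0)$ such that every zero $\zeta$ of $\cF_s$ with $s\in U$ and $|\zeta|_0<\delta$ equals $\zeta_{s,\kappa}$, where $\kappa=L_s\zeta\in K$.
\end{lemma}

\begin{proof}
By \eqref{shape}, the equation $\cF_s(\zeta)=0$ can be written as
\begin{align}
\nabla^{0,1}\xi=\big((1-A(\xi))\nabla\xi\big)^{0,1}-\big(R(\zeta)-R(0)\big)-\cF_s(0).
\end{align}
Both $1-A(\xi)$ and $R(\zeta)-R(0)$ are pointwise bounded by a constant times $|\zeta|_0$. Hence \eqref{main-est} gives
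\begin{align}
\|\zeta\|\le c\left(|\zeta|_0\|\zeta\|+|\zeta|_0+\|\cF_s(0)\|_4\right).
\end{align}
With this $c$, choose $0<\delta<\min\{r_0,\sigma,1/(2c),r/(4c)\}$, and shrink $U$ so that $\|\cF_s(0)\|_4<\delta$. If $|\zeta|_0<\delta$, the first term on the right can be absorbed, and we get $\|\zeta\|\le4c\delta<r$. Moreover $|L_s\zeta|<\sigma$. The claim now follows from the injectivity of $G_s$ on the ball of radius $r$.
\end{proof}

\begin{definition}[Evaluation Chart]
Let $\cN\subset\cZ$ be the open neighborhood of $(s_0,u_0,e_0)$ on which $s\in U$, $\sup\dist(u,\bar u)<\delta$ and $|e-e_0|<\delta$. The \textbf{evaluation chart} on $\cN$ is the map $\psi=(\rho,\lambda):\cN\to U\times K$, where
\begin{align}
\lambda(s,u,e):=L_s(\exp_{\bar u}^{-1}u,\,e-e_0).
\end{align}
\end{definition}

By the definition of $L_s$, the map $\lambda$ is a smooth function of $s$, of $e$, and of the finitely many points $u(x_i(s))\in X$. In particular, $\psi$ is continuous by Lemma \ref{top}(a). We have $\Phi\circ\psi=\mathrm{id}$ on $\cN$ by Lemma \ref{small}, and $\psi\circ\Phi=\mathrm{id}$ on $\Phi^{-1}(\cN)$ by construction. Thus $\cN\subset\cM$, and $\psi$ is a homeomorphism over $\cS$ from $\cN$ onto the open set $\Phi^{-1}(\cN)\subset\cS\times\bR^N$, with inverse $\Phi$. This also shows that $\cM$ is open in $\cZ$.

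\subsection{Completing the Proof of Theorem \ref{rep}}\label{finish}

Let $(\varphi,F,v)$ be a family over $Y/T$ with classifying map $\gamma$, and let $\psi=(\rho,\lambda)$ be an evaluation chart on $\cN$. The set $\gamma^{-1}(\cN)$ is open by Lemma \ref{top}(b). We claim that
\begin{align}\label{key}
\lambda\circ\gamma\text{ is rel--}C^\infty\text{ on }\gamma^{-1}(\cN).
\end{align}
To see this, take local coordinates $(\tau,y)\in T\times\bR^k$ on $Y$. The point $\tilde x_i(\tau):=(x_i(\varphi(\tau)),\tau)\in\cC_T$ depends continuously on $\tau$ and does not depend on $y$. Hence $F(\tilde x_i(\tau),y)$ is rel--$C^\infty$ in $(\tau,y)$, as are $\varphi(\tau)$ and $v(\tau,y)$. Since $\lambda\circ\gamma$ is a smooth function of these quantities, \eqref{key} follows.

\emph{The atlas.} Let $\psi'$ be a second evaluation chart, with inverse $\Phi'$. By Proposition \ref{family}, we may take $\gamma=\Phi'$ in \eqref{key}. This says that $\psi\circ(\psi')^{-1}$ is rel--$C^\infty$. So the evaluation charts make $\cM/\cS$ a rel--$C^\infty$ manifold of relative dimension $N$. It is separated because $\cM$ is Hausdorff.

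\emph{The universal property.} The identity of $\cS$ and the tautological maps $\cC_\cM\to X$ and $\cM\to E$ form a family over $\cM/\cS$, since in each chart they agree with the family of Proposition \ref{family}. Pulling it back gives a natural map
\begin{align}\label{yoneda}
\Hom(Y/T,\cM/\cS)\to\fM(Y/T).
\end{align}
Conversely, for any family over $Y/T$, the pair $(\gamma,\varphi)$ is a morphism $Y/T\to\cM/\cS$ by Lemma \ref{top}(b) and \eqref{key}. Evaluating at points shows that these constructions are inverse to each other. So \eqref{yoneda} is a bijection.

\emph{Base change.} Let $h:\cS'\to\cS$ be holomorphic. A family over $Y/T$ for the pulled back data is the same thing as a continuous map $\varphi':T\to\cS'$ together with a family for $(\pi,P)$ with $\varphi=h\circ\varphi'$. By \eqref{yoneda}, this is the same thing as a morphism $Y/T\to(\cM\times_\cS\cS')/\cS'$. This completes the proof. \qed

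\appendix

\section{Standard Analytic Results}\label{standard}

We state the four textbook results used in \S\ref{construction}, and indicate how the forms we need follow from the references.

\begin{proposition}[Cauchy Transform]\label{cauchy}
Let $\eta=h\,d\bar z$ be a compactly supported $L^4$ form on $\bC$. Its Cauchy transform $f=\frac1{\pi z}*h$ is bounded and continuous, and satisfies
\[
\delbar f=\eta,\qquad\|df\|_4+[f]\le c\|\eta\|_4
\]
with an absolute constant $c$. Consequently, if $\xi$ is a continuous function on a disc and the distribution $\delbar\xi$ is bounded on the complement of a point, then $\xi\in W^{1,4}_{\mathrm{loc}}$ on the whole disc.
\end{proposition}

The estimate combines the Calder\'on--Zygmund and Morrey inequalities; see \cite[Chapter 4]{AIM}. For the last statement, subtract from $\xi$ the Cauchy transform of that bounded form. The difference is continuous, and holomorphic away from a point, so it is holomorphic.

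\begin{proposition}[Riemann--Roch]\label{RR}
Let $V$ be a complex vector bundle of rank $n$ on a prestable curve $C$ of arithmetic genus $g$. A smooth real linear Cauchy--Riemann operator on the pullback of $V$ to $\tilde C$ defines a Fredholm operator $W^{1,4}(C,V)\to L^4(\tilde C,\Omega^{0,1}\otimes_\bC V)$ of index $2n(1-g)+2\langle c_1(V),[C]\rangle$.
\end{proposition}

This is \cite[Theorem C.1.10]{MS} applied to $\tilde C$. Continuity at each node lowers the index by $2n$.

\begin{proposition}[Elliptic Regularity]\label{regularity}
For fixed $s$ and $e$, every $W^{1,4}$ map $u:C_s\to X$ satisfying \eqref{pde} is smooth. The linearization at $(u,e)$ is surjective on smooth sections if and only if it is surjective as an operator $W^{1,4}\oplus E\to L^4$.
\end{proposition}

The first statement is \cite[Theorem B.4.1]{MS} applied to the graph of $u$ in $\tilde C_s\times X$, with the almost complex structure that absorbs the inhomogeneous term \cite[\S8.1]{MS}. The second follows from linear elliptic regularity \cite[Appendix C]{MS}, since the range is closed and smooth forms are dense in $L^4$.

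\begin{proposition}[Inverse Function Theorem]\label{ift}
Let $G$ be a smooth map from the ball $\|\zeta\|<r_0$ in a Banach space to another Banach space, with $\|D^kG\|\le c_k$ for all $k\ge1$. Suppose that $DG(0)$ is invertible, with $\|DG(0)^{-1}\|\le a$. Let $0<r\le r_0$ satisfy $2ac_2r\le1$. Then $G$ maps the ball $\|\zeta\|<r$ diffeomorphically onto an open set containing the open ball of radius $r/(2a)$ about $G(0)$. The inverse is $2a$-Lipschitz, and its $k$-th derivative is bounded in terms of $k,a,c_1,\ldots,c_k$ alone.
\end{proposition}

On the ball of radius $r$ we have $\|1-DG(0)^{-1}DG\|\le\frac12$, so the usual contraction argument \cite[\S A.3]{MS} gives the inverse, its Lipschitz constant, and the bound $\|(DG)^{-1}\|\le2a$. The higher bounds follow by repeatedly differentiating $D(G^{-1})=(DG)^{-1}\circ G^{-1}$.

\end{document}
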